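\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pt}[1]{\medskip\noindent #1}

\title{The Nieh--Yan form counts the near-zero modes\\ of the Dirac operator in strong torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on a closed four-manifold with strong torsion the chiral density of the near-zero Dirac modes is the Nieh--Yan form of a rescaled vielbein. The length scale is fixed by the torsion, and the coefficient, $1/24\pi^2$, involves no regulator. We find the density of each chirality separately, and we obtain a single formula for the anomaly which holds for cutoffs ranging from far below the torsion scale to infinity.
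\end{abstract}

In Ref.~\cite{CZ}, Chand\'{\i}a and Zanelli found that the chiral anomaly in a space with torsion contains the Nieh--Yan form \cite{NY}
\[
N=T^a\wedge T_a-R_{ab}\wedge e^a\wedge e^b=d(e^a\wedge T_a),
\]
multiplied by the square of the regulator mass $M$. They observed that this term becomes finite if the vielbein is rescaled with $M$. Kreimer and Mielke \cite{KM} objected that nothing fixes its normalization and that renormalization removes it. The reply \cite{Reply} defended it as a topological density.

The term also appears in heat kernel and Pauli--Villars computations \cite{OMBH,Soo}. In condensed matter its coefficient is supplied by a physical cutoff or by the temperature \cite{Nis,NV,HHS}, although its interpretation there is still debated \cite{HJP}. On the other hand, it does not alter the index on a closed manifold \cite{PW,EMMV}, and Erdmenger et al.\ \cite{EMMV} have shown that a local counterterm cancels it. The heat kernel results are expansions for $M\to\infty$ at fixed torsion. They do not say whether a Nieh--Yan form counts any modes of the Dirac operator, or which length should take the place of $1/M$.

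We answer both questions for strong torsion. If the torsion is of size $k$, the Dirac operator has in general a number of order $k^3$ of eigenvalues that are smaller than any power of $1/k$. We compute where these modes of each chirality lie. The difference of the two densities is the Nieh--Yan form of the vielbein measured in units of the torsion itself. The cubic expression which results is known as one of the terms of the fourth heat coefficient (see Eq.~(23) of \cite{EMMV}). What is new, to our knowledge, is that it is a density of near-zero modes, that each chirality has its own explicit density, and that the anomaly can be computed uniformly in the cutoff.

The closest mathematical result is that of Hitrik, Sj\"ostrand and Vogel \cite{HSV}. They count the exponentially small singular values of the weighted $\bar\partial$ operator on a Riemann surface, which is a two-dimensional analogue of our problem with a gradient axial field. Their spectral window is finer than ours, but their method is one of complex analysis. We use several other known ideas. The sign of a Poisson bracket governs approximate null vectors \cite{DSZ}, and low eigenvalues are counted by oscillators transverse to the characteristic set \cite{MS}. The rescaled heat kernel and the pairing of nonzero modes are used as in proofs of Morse inequalities \cite{Wit,Dem,Bis}.

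The setting and the results are given in points 1)--3), and the proofs in 4)--10). Points 11) and 12) contain examples and return to the objections mentioned above.

\pt{1) (Setting)} Let $X$ be a closed oriented Riemannian spin four-manifold. The matrices $\gamma^a$ are Hermitian, $\gamma_5=-\gamma^1\gamma^2\gamma^3\gamma^4$ and $\Pi_\pm=(1\pm\gamma_5)/2$. Only the axial part of the torsion enters the Hermitian Dirac action. We write it as
\[
e^a\wedge T_a=4k\,\iota_B\vol ,
\]
where $B$ is an arbitrary smooth real vector field and $k\ge1$ is its strength. With $\nabla$ the Levi-Civita connection, the self-adjoint Dirac operator is
\begin{equation}
D_k=-i\gamma^\mu(\nabla_\mu+kB_\mu\gamma_5).
\end{equation}
Let $\psi_\lambda$ be an orthonormal basis of eigenspinors, with eigenvalues $\lambda$ repeated according to multiplicity. For a real function $\phi$ on $X$ we study
\begin{equation}
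n_\pm(\phi,M)=\sum_{|\lambda|\le M}\int_X\phi\,|\Pi_\pm\psi_\lambda|^2\,\vol,
\qquad
\mathcal A_f(\phi,M)=\Tr\big[\phi\gamma_5f(D_k^2/M^2)\big].
\end{equation}
The first counts the low modes of each chirality with the weight $\phi$. The second is one half of the smeared Fujikawa anomaly with regulator $f$. We allow any smooth $f$ on $[0,\infty)$ such that $|f^{(j)}(u)|\le C_j(1+u)^{-\alpha-j}$ for all $j$ and some $\alpha>2$. This includes $e^{-u}$ and rational regulators such as $(1+u)^{-3}$. We put $f_1=\int_0^\infty f(u)\,du$.

Consider the dimensionless vielbein $\tilde e^a=k|B|e^a$, with the spin connection unchanged. Since $e^a\wedge e_a=0$, we have $\tilde e^a\wedge\tilde T_a=k^2|B|^2e^a\wedge T_a$, which is smooth even at the zeros of $B$. The Nieh--Yan forms of the two vielbeins are
\begin{equation}
N=4k\dv B\;\vol,\qquad \tilde N=d(\tilde e^a\wedge\tilde T_a)=4k^3\dv(|B|^2B)\,\vol .
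\end{equation}
Where $B\neq0$, let $\hat B=B/|B|$, and let $S_x^2$ be the sphere of unit vectors $\omega$ orthogonal to $B(x)$, with area element $d\omega$. Define
\begin{equation}\label{rho}
\kappa(x,\omega)=(\hat B^\mu\hat B^\nu+\omega^\mu\omega^\nu)\nabla_\mu B_\nu,
\qquad
\rho_\pm(x)=\frac{|B|^2}{8\pi^3}\int_{S^2_x}\kappa_\pm\,d\omega ,
\end{equation}
where $\kappa_\pm=\max(\pm\kappa,0)$. Set $\rho_\pm=0$ where $B=0$. The letter $C$ denotes constants independent of $k$ and $M$.

\pt{2) (The near-zero modes)} {\bf Theorem 1.} {\it Let $m>0$ and let $M=M(k)$ satisfy $k^{-m}\le M=o(\sqrt k)$. For every continuous $\phi$, as $k\to\infty$,
\begin{equation}\label{T1}
n_\pm(\phi,M)=k^3\int_X\phi\,\rho_\pm\,\vol+o(k^3).
\end{equation}
Moreover,
\begin{equation}\label{T1b}
k^3(\rho_+-\rho_-)\,\vol=\frac{1}{24\pi^2}\,\tilde N .
\end{equation}}

No assumption is made on the zeros of $B$ or of $\kappa$. The limiting measures are absolutely continuous, so (\ref{T1}) also holds for the characteristic function of a smooth domain $\Omega$. The excess of positive over negative chirality among the low modes in $\Omega$ is therefore a Nieh--Yan flux:
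\begin{equation}\label{flux}
n_+(1_\Omega,M)-n_-(1_\Omega,M)=\frac1{24\pi^2}\oint_{\partial\Omega}\tilde e^a\wedge\tilde T_a+o(k^3).
\end{equation}
Taking $\phi=1$ in (\ref{T1}) also bounds the number of exact zero modes of chirality $\pm$ by $k^3\int\rho_\pm\vol+o(k^3)$.

\pt{3) (The anomaly)} {\bf Theorem 2.} {\it Let $m>0$, let $\phi$ be smooth and let $f$ be as in 1). As $k\to\infty$,
\begin{equation}\label{T2}
\mathcal A_f(\phi,M)=\frac{f_1M^2}{16\pi^2}\int_X\phi\,N+\frac{f(0)}{24\pi^2}\int_X\phi\,\tilde N+o(k^3),
\end{equation}
uniformly for $k^{-m}\le M<\infty$.}

The first term is that of Ref.~\cite{CZ}, in our normalization. When $M$ is comparable to $k$, every coefficient of the usual large-$M$ expansion could contribute at order $k^3$. The theorem shows that only two terms occur, so that the coefficient of $N$ is not corrected by powers of $k|B|/M$. When $M=o(k)$ the first term falls into the remainder. The anomaly is then $\tilde N/24\pi^2$ to leading order, for every regulator with $f(0)=1$.

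\pt{4) (The symbol)} Put $h=1/k$ and $Q=hD_k$. We use the standard calculus of $h$-pseudodifferential operators \cite{DS,Zw}, with $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The principal symbol of $Q$ is
\[
q_B(x,\xi)=\gamma\cdot\xi-i\,\gamma\cdot B\,\gamma_5 ,
\]
usually written $q$. Let $P$ be the part of $Q$ that maps positive to negative chirality; the other part is $P^*$. The symbol $p$ of $P$ is the restriction of $\gamma\cdot(\xi-iB)$ to positive chirality. Let $\tilde p$ be the restriction of the same matrix to negative chirality, and let $\tilde P$ be a first order $h$-differential operator with symbol $\tilde p$. Then
\begin{equation}\label{z}
\tilde pp=z,\qquad p\tilde p=z,\qquad z=z_1+iz_2=|\xi|^2-|B|^2-2i\,\xi\cdot B .
\end{equation}

{\it Split $\xi$ into parts parallel and orthogonal to $B$. On each chirality the eigenvalues of $q^2$ are
\begin{equation}\label{eig}
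s^2=\xi_\parallel^2+(|\xi_\perp|-|B|)^2\qquad\text{and}\qquad \xi_\parallel^2+(|\xi_\perp|+|B|)^2 .
\end{equation}
Over $\{B\ne0\}$, $q$ is therefore singular exactly on $\Sigma=\{(x,|B|\omega):\omega\in S_x^2\}$. On $\Sigma$,}
\begin{equation}\label{bracket}
\{z_1,z_2\}=-4|B|^2\kappa .
\end{equation}

\noindent{\bf Proof:} We have $q^2=|\xi|^2+|B|^2-i[\gamma\cdot\xi,\gamma\cdot B]\gamma_5$. The last term is traceless on each chirality and its square is $4|\xi_\perp|^2|B|^2$. This gives (\ref{eig}). In normal coordinates $\{z_1,z_2\}=-4(\xi^\mu\xi^\nu+B^\mu B^\nu)\nabla_\mu B_\nu$, which is (\ref{bracket}). $\square$

\medskip
We give $\Sigma$ the finite measure $d\mu=|B|^2d\omega\,\vol/8\pi^3$, so that $\int_X\phi\rho_\pm\vol=\int_\Sigma\phi\,\kappa_\pm d\mu$.

\pt{5) (Wave packets and a first bound)} Cover $X$ by finitely many charts with orthonormal chiral spin frames, and take a subordinate partition of unity $\chi_j$. In each chart absorb the square root of the volume density into the spinor. For $x\in\operatorname{supp}\chi_j$, $v\in C_c^\infty(\mathbb R^4,\mathbb C^4)$ and small $h$, put
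\[
(Uv)(x')=h^{-1}e^{i\xi\cdot x'/h}\,v\big((x'-x)/\sqrt h\big).
\]
The map $U=U_{x,\xi}$ preserves scalar products. Fix a smooth function $g$ supported in the unit ball, with $\|g\|=1$, and an orthonormal basis $\zeta_1,\dots,\zeta_4$ of $\mathbb C^4$. For a bounded continuous function $a$ on $T^*X$ define
\begin{equation}\label{Ta}
T_a=\sum_j\int\frac{dx\,d\xi}{(2\pi h)^4}\,\chi_j(x)\,a(x,\xi)\sum_{l=1}^4|Ug\zeta_l\rangle\langle Ug\zeta_l| .
\end{equation}
This operator commutes with $\gamma_5$, and it is nonnegative if $a\ge0$. If $a=\phi(x)$, the $\xi$ integral shows that $T_\phi$ is multiplication by a mollification of $\phi$. Hence $T_\phi=\phi+o(1)$ and $T_1=1+O(\sqrt h)$ in norm. If $a\in C_c^\infty(T^*X)$, the Weyl symbol of the $j$th term is the convolution of $\chi_ja$ with a Schwartz function of width $\sqrt h$ and integral one. So $T_a$ then differs by $O(\sqrt h)$ in norm from a pseudodifferential operator with symbol $a$.

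{\it For $\delta\ge\sqrt h$ and a unit spinor $\zeta$, uniformly in $(x,\xi)$,
\begin{equation}\label{decay}
\big\langle(1+Q^2/\delta^2)^{-3}Ug\zeta,\,Ug\zeta\big\rangle\le C\big(1+s(x,\xi)^2/\delta^2\big)^{-3}.
\end{equation}
Consequently, for $M\ge\sqrt k$,}
\begin{equation}\label{count}
\#\{|\lambda|\le M\}\le C(k^2M^2+M^4).
\end{equation}

\noindent{\bf Proof:} On functions $v(y)$ supported in the unit ball,
\[
QUv=U\big(q(x+\sqrt h\,y,\xi)+\sqrt h\,R\big)v ,
\]
where $R$ is a first order differential operator in $y$. Its coefficients and their derivatives are bounded uniformly in $x,\xi,h$. Put
\[
\theta=\big(1+s(x,\xi)^2/\delta^2\big)^{-1/2},\qquad G(y)=\delta\big(q(x+\sqrt h\,y,\xi)-i\delta\big)^{-1}.
\]
For bounded $\xi$, replacing $x$ by $x+\sqrt h\,y$ changes $s$ by $O(\sqrt h)$. For large $\xi$, $s$ is comparable to $|\xi|$. In both cases $\|G(y)\|\le C\theta$ and $(\sqrt h/\delta)(1+|\xi|)\,\theta\le C$. Since $\partial_yG=-(\sqrt h/\delta)\,G\,(\partial_xq)\,G$, all $y$-derivatives of $G$ are $O(\theta)$ as well.

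The operator $J=\delta(Q-i\delta)^{-1}$ has norm at most one and satisfies
\[
JUv=UGv-(\sqrt h/\delta)\,JURGv .
\]
Each use of this identity supplies one factor $G$, and costs at most one power of $J$ and one derivative. Using it three times gives $\|J^3Ug\zeta\|\le C\theta^3$, which is (\ref{decay}).

By (\ref{eig}),
\[
\int\theta^6d\xi\le C\int_{\mathbb R^2}(|B|+|\eta|)^2\big(1+|\eta|^2/\delta^2\big)^{-3}d^2\eta\le C(\delta^2+\delta^4).
\]
As $T_1\ge1/2$ for small $h$, (\ref{Ta}) gives $\Tr(1+Q^2/\delta^2)^{-3}\le Ck^4(\delta^2+\delta^4)$. Taking $\delta=M/k$ gives (\ref{count}). $\square$

\pt{6) (Landau levels)} {\it Let $H=D_k/\sqrt k=Q/\sqrt h$. For $t>0$ and bounded continuous $a$,
\begin{equation}\label{LL}
\lim_{k\to\infty}k^{-3}\Tr\big[T_a\Pi_\pm e^{-tH^2}\big]=\int_\Sigma a\,W_\pm\,d\mu,
\qquad W_\pm=\kappa_\pm+\frac{|\kappa|}{e^{2t|\kappa|}-1},
\end{equation}
where $W_\pm=1/2t$ if $\kappa=0$. In particular $\kappa_\pm\le W_\pm\le\kappa_\pm+1/2t$.}

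\medskip
Thus each point of $\Sigma$ contributes levels $\lambda^2=2jk|\kappa|$. Those with $j\ge1$ occur in both chiralities, while $j=0$ occurs only in the chirality given by the sign of $\kappa$.

\medskip
\noindent{\bf Proof:} Write
\[
\xi=|B|\omega+\sqrt h\,\xi',\qquad \xi'=w_1\omega-w_2\hat B,\qquad w_1>-|B|/\sqrt h .
\]
Where $B=0$, let $\hat B$ be any unit vector. Then $s=\sqrt h\,|w|$ and $dx\,d\xi=h(|B|+\sqrt h\,w_1)^2\,d^2w\,d\omega\,\vol$. The quantity whose limit we seek equals
\begin{equation}\label{int}
\frac1{(2\pi)^4}\sum_j\int\chi_j\,a\,(|B|+\sqrt h\,w_1)^2\,I_\pm\;d^2w\,d\omega\,\vol,
\qquad I_\pm=\sum_l\big\langle\Pi_\pm e^{-tH^2}Ug\zeta_l,Ug\zeta_l\big\rangle .
\end{equation}
By (\ref{decay}) with $\delta=\sqrt h$, we have $I_\pm\le C_t(1+|w|^2)^{-3}$. So dominated convergence applies, and the points with $B=0$ do not contribute. It remains to find the limit of $I_\pm$ at fixed $(x,\omega,w)$ with $B(x)\ne0$.

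Let $q_0,p_0,\tilde p_0$ be the values of the symbols at $(x,|B|\omega)$. By (\ref{eig}), the kernel of $q_0$ is spanned by two unit spinors $\zeta_\pm$ of chirality $\pm$. Let $\Pi_0$ be the orthogonal projection on this kernel, and let $q_0^{-1}$ be the inverse of $q_0$ on its complement. For fixed $v\in C_c^\infty$, Taylor's formula gives
\[
HUv=U(h^{-1/2}q_0+q_1)v+O(\sqrt h),\qquad q_1=\partial_xq\cdot y+\partial_\xi q\cdot(\xi'-i\partial_y).
\]
Put $H_0=\Pi_0q_1\Pi_0$. This is a symmetric first order system with constant leading coefficients, so it is essentially self-adjoint on $C_c^\infty(\mathbb R^4,\ker q_0)$. For $v$ in that space and $\nu\notin\mathbb R$,
\[
(H-\nu)\,U\big(v-\sqrt h\,q_0^{-1}(1-\Pi_0)q_1v\big)=U(H_0-\nu)v+O(\sqrt h).
\]
Hence $(H-\nu)^{-1}U(H_0-\nu)v=Uv+O(\sqrt h)$. The functions $(H_0-\nu)v$ are dense, so
\[
\big\langle(H-\nu)^{-1}Ug\zeta_\pm,Ug\zeta_\pm\big\rangle\longrightarrow\big\langle(H_0-\nu)^{-1}g\zeta_\pm,g\zeta_\pm\big\rangle .
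\]
If $\zeta\perp\ker q_0$, then $Ug\zeta=\sqrt h\,(H-\nu)Ug\,q_0^{-1}\zeta+O(\sqrt h)$, and the corresponding matrix element tends to zero. Convergence of these Stieltjes transforms implies convergence of the spectral measures on continuous functions that vanish at infinity. The operator $H_0$ is off-diagonal; let $L$ be its entry from $\zeta_+$ to $\zeta_-$. We conclude that
\[
I_+\to\langle e^{-tL^*L}g,g\rangle,\qquad I_-\to\langle e^{-tLL^*}g,g\rangle .
\]

Next we identify $L$. The matrices $p_0$ and $\tilde p_0$ have rank one and norm $2|B|$, and $\tilde p_0p_0=0=p_0\tilde p_0$. With a suitable phase for $\zeta_-$, this forces $\tilde p_0=2|B|\,|\zeta_+\rangle\langle\zeta_-|$. Differentiating $\tilde pp=z$ and taking the expectation in $\zeta_+$ gives $\langle\zeta_-|dp|\zeta_+\rangle=dz/2|B|$. Since $\partial_\xi z\cdot\xi'=2|B|(w_1+iw_2)$, we find
\[
L=(\ell_1+w_1)+i(\ell_2+w_2),
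\]
where $\ell_1,\ell_2$ are the real linear forms $dz_1/2|B|$, $dz_2/2|B|$ evaluated on $(y,-i\partial_y)$. By (\ref{bracket}), $[\ell_1,\ell_2]=i\kappa$. Therefore $L^*L$ and $LL^*$ are equal to $(\ell_1+w_1)^2+(\ell_2+w_2)^2\mp\kappa$.

By Mehler's formula, the Weyl symbols of $e^{-tL^*L}$ and $e^{-tLL^*}$ are
\[
\frac{e^{\pm t\kappa}}{\cosh t\kappa}\,\exp\Big(-\frac{\tanh t\kappa}{\kappa}\,|\ell+w|^2\Big),
\]
with the obvious limit for $\kappa=0$. Their integrals over $w\in\mathbb R^2$ are the constants $\pi\kappa e^{\pm t\kappa}/\sinh t\kappa=2\pi W_\pm$. Pairing with the Wigner function of $g$ gives $\int\lim I_\pm\,d^2w=2\pi W_\pm$. Inserting this in (\ref{int}) proves (\ref{LL}). $\square$

\pt{7) (The lowest level is flat to all orders)} Equation (\ref{LL}) only resolves eigenvalues on the scale $\sqrt k$. The next statement reaches every power of $1/k$.

{\it Let $n_k(\epsilon)$ be the number of eigenvalues with $k^{-m}<|\lambda|\le\epsilon\sqrt k$. Then}
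\begin{equation}\label{gap}
\lim_{\epsilon\to0}\,\limsup_{k\to\infty}\,k^{-3}n_k(\epsilon)=0 .
\end{equation}

\noindent{\bf Proof:} Let $K_+\subset\Sigma$ be a compact set on which $\kappa>0$. Choose a relatively compact open neighbourhood $V_+$ of $K_+$ in $T^*X$ with $\{z_1,z_2\}<0$ on its closure. Below, $A$ is a pseudodifferential operator with scalar principal symbol which commutes with $\gamma_5$ and has compact microsupport in $V_+$. The operator $A'$ is of the same kind and equals the identity microlocally near the microsupport of $A$.

By (\ref{z}), $Z=P\tilde P$ has the scalar principal symbol $z$. So $h^{-1}[Z,Z^*]$ has the principal symbol $-2\{z_1,z_2\}$, which is positive on the closure of $V_+$. Let $v$ have negative chirality and $\|v\|\le1$. We have $\|Z^*Av\|^2\ge\langle[Z,Z^*]Av,Av\rangle$. Also $Z^*=\tilde P^*P^*$, and $\tilde P^*$ is bounded microlocally on $V_+$. G\aa rding's inequality now gives
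\begin{equation}\label{sub}
\|P^*Av\|^2\ge c\,h\,\|Av\|^2-O(h^\infty),
\end{equation}
with $c>0$ depending only on $V_+$.

Let $\psi=\psi^++\psi^-$ be a normalized eigenspinor with $H\psi=\nu\psi$ and $|\nu|\le\epsilon$, where $4\epsilon^2\le c$. Then $P\psi^+=\sqrt h\,\nu\psi^-$ and $P^*\psi^-=\sqrt h\,\nu\psi^+$. Since $[Q,A]=O(h)$, (\ref{sub}) gives
\begin{equation}\label{a}
c\,\|A\psi^-\|^2\le2\nu^2\|A\psi^+\|^2+Ch\,\|A'\psi^-\|^2+O(h^\infty).
\end{equation}
The eigenvalue equations also give the identity
\[
\sqrt h\,\nu\big(\|A\psi^+\|^2-\|A\psi^-\|^2\big)=\big\langle[Q,A^*A]\psi^+,\psi^-\big\rangle .
\]
Multiplying it by $\nu/\sqrt h$, we obtain
\begin{equation}\label{b}
\nu^2\|A\psi^+\|^2\le\epsilon^2\|A\psi^-\|^2+C\sqrt h\,|\nu|\,\|A'\psi^+\|\,\|A'\psi^-\|+O(h^\infty).
\end{equation}
Put $E(A)=\|A\psi^-\|^2+\nu^2\|A\psi^+\|^2$. Inserting (\ref{b}) in (\ref{a}) and using $4\epsilon^2\le c$ gives
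\[
E(A)\le C\sqrt h\,E(A')+O(h^\infty).
\]
We can iterate this along a nested chain of such operators of any finite length inside $V_+$. Hence $E(A)=O(h^\infty)$, uniformly in $\psi$. If $|\lambda|>k^{-m}$, then $|\nu|>h^{m+1/2}$, and it follows that $\|A\psi\|=O(h^\infty)$.

The same argument applies near a compact set $K_-\subset\Sigma$ on which $\kappa<0$. There $Z=\tilde PP$ has $h^{-1}[Z^*,Z]$ microlocally positive on a neighbourhood $V_-$. This gives (\ref{sub}) for $P$, and the two chiralities exchange roles.

Let $K=K_+\cup K_-$. Take $a\in C_c^\infty(V_+\cup V_-)$ with $0\le a\le1$ and $a=1$ on $K$. For small $\epsilon$, every eigenspinor counted by $n_k(\epsilon)$ satisfies $\langle T_{1-a}\psi,\psi\rangle=1+O(\sqrt h)$. Since $T_{1-a}\ge0$,
\[
\big(1+O(\sqrt h)\big)\,n_k(\epsilon)\le e^{\epsilon}\Tr\big[T_{1-a}\,e^{-H^2/\epsilon}\big].
\]
By (\ref{LL}) with $t=1/\epsilon$,
\[
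\limsup_{k\to\infty}k^{-3}n_k(\epsilon)\le e^\epsilon\Big(\int_{\Sigma\setminus K}|\kappa|\,d\mu+\epsilon\,\mu(\Sigma)\Big).
\]
Now let $\epsilon\to0$, and then let $K$ exhaust the set $\{\kappa\neq0\}$. $\square$

\pt{8) (The density of the low modes)} {\it Theorem 1 holds.}

\medskip
\noindent{\bf Proof:} We may assume $\phi\ge0$. Since $\Tr e^{-tH^2}=O(k^3)$, we may replace $T_\phi$ by $\phi$ in (\ref{LL}). For $\epsilon>0$ and $t\ge1$, the spectral theorem gives
\[
\Tr\big[\phi\Pi_\pm e^{-tH^2}\big]-e^{-(t-1)\epsilon^2}\Tr\big[\phi\,e^{-H^2}\big]
\le n_\pm(\phi,\epsilon\sqrt k)\le e^\epsilon\Tr\big[\phi\Pi_\pm e^{-H^2/\epsilon}\big].
\]
Divide by $k^3$, let $k\to\infty$ and then let $t\to\infty$. All limit points of $k^{-3}n_\pm(\phi,\epsilon\sqrt k)$ lie between
\[
\int\phi\,\kappa_\pm\,d\mu\qquad\text{and}\qquad e^\epsilon\int\phi\,(\kappa_\pm+\epsilon/2)\,d\mu .
\]
For large $k$, $n_\pm(\phi,M)$ differs from $n_\pm(\phi,\epsilon\sqrt k)$ by at most $n_k(\epsilon)\sup\phi$. Letting $\epsilon\to0$ and using (\ref{gap}) proves (\ref{T1}).

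The mean of $\omega^\mu\omega^\nu$ over $S_x^2$ is $(g^{\mu\nu}-\hat B^\mu\hat B^\nu)/3$. Therefore
\[
\rho_+-\rho_-=\frac{|B|^2}{8\pi^3}\cdot\frac{4\pi}3\big(\dv B+2\hat B^\mu\hat B^\nu\nabla_\mu B_\nu\big)=\frac{\dv(|B|^2B)}{6\pi^2},
\]
which is (\ref{T1b}). $\square$

\pt{9) (Cutoffs below the torsion scale)} {\it Let $f$ be supported in $[0,1]$, let $\phi$ be smooth and let $0<\epsilon\le1$. Uniformly for $k^{-m}\le M\le\epsilon k$,
\begin{equation}\label{low}
\Big|\mathcal A_f(\phi,M)-\frac{f(0)}{24\pi^2}\int\phi\,\tilde N\Big|\le C\epsilon\,k^3\sup|f|+o(k^3),
\end{equation}
with $C$ independent of $\epsilon$ and $f$.}

\medskip
\noindent{\bf Proof:} Since $\gamma_5$ anticommutes with $D_k$,
\[
D_k\,\phi\gamma_5+\phi\gamma_5\,D_k=Y,\qquad Y=-i\,\gamma\cdot d\phi\;\gamma_5 .
\]
Taking expectation values gives
\begin{equation}\label{ward}
2\lambda\,\langle\phi\gamma_5\psi_\lambda,\psi_\lambda\rangle=\langle Y\psi_\lambda,\psi_\lambda\rangle .
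\end{equation}
We divide the modes with $|\lambda|\le\epsilon k$ into three groups.

For $|\lambda|\le k^{-m-1}$ we have $f(\lambda^2/M^2)=f(0)+O(k^{-2})$. By Theorem 1 these modes contribute $f(0)\int\phi\tilde N/24\pi^2+o(k^3)$.

By (\ref{gap}), there are only $o(k^3)$ modes with $k^{-m-1}<|\lambda|\le k^{1/4}$.

By (\ref{ward}), each remaining mode contributes at most $C\sup|f|/|\lambda|$. By (\ref{count}), the sum of $1/|\lambda|$ over $k^{1/4}<|\lambda|\le\sqrt k$ is $O(k^{11/4})$. The sum over a shell $\Lambda<|\lambda|\le2\Lambda$ with $\sqrt k\le\Lambda\le k$ is $O(k^2\Lambda)$. Adding the dyadic shells up to $\epsilon k$ gives $O(\epsilon k^3)$. $\square$

\pt{10) (All cutoffs)} {\it Theorem 2 holds.}

\medskip
\noindent{\bf Proof:} Suppose first that $f$ is supported in $[0,1]$. We use two standard expansions.

The first is the semiclassical trace formula \cite{DS,Zw}. With $\beta=k/M$, the operator $D_k/M$ is a self-adjoint elliptic semiclassical operator with small parameter $1/M$ and symbol $q_{\beta B}$. For $F\in C_c^\infty(\mathbb R)$ and a smooth endomorphism $Y'$, the trace $\Tr[Y'F(D_k/M)]$ has an asymptotic expansion in the powers $M^4,M^3,\dots$, with leading coefficient $(2\pi)^{-4}\int\tr Y'F(q_{\beta B})\,dx\,d\xi$. The coefficients are smooth in $\beta$. The remainders are uniform for bounded $\beta$ and for $F$ in bounded subsets of $C_c^\infty$. In particular
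\begin{equation}\label{exp}
\mathcal A_f(\phi,M)=M^3c_1(\beta)+M^2c_2(\beta)+Mc_3(\beta)+O(1).
\end{equation}
There is no $M^4$ term, because the eigenvalues (\ref{eig}) are the same on both chiralities.

The second is the ordinary expansion at fixed $k$, which contains only even powers of $M$ \cite{Vas,EGV}. Its divergent part is the known one \cite{OMBH,EMMV}:
\begin{equation}\label{fixed}
\mathcal A_f(\phi,M)=\frac{f_1M^2k}{4\pi^2}\int\phi\dv B\,\vol+O_k(1),\qquad M\to\infty .
\end{equation}

We claim that
\begin{equation}\label{c1}
c_1(\beta)=\frac{f_1\beta}{4\pi^2}\int\phi\dv B\,\vol+\frac{f(0)\beta^3}{6\pi^2}\int\phi\dv(|B|^2B)\,\vol .
\end{equation}
Assume first that $f$ vanishes near zero. By (\ref{ward}), $\mathcal A_f=\Tr[YF(D_k/M)]/2M$ with $F(r)=f(r^2)/r$. Put $\Phi(u)=-\int_u^\infty f(v)\,dv/v$. Then $2F(r)$ is the derivative of $\Phi(r^2)$, and $Y$ is the derivative of $q_{\beta B+\tau d\phi}$ with respect to $\tau$. Hence
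\[
c_1(\beta)=\frac1{4(2\pi)^4}\,\frac{d}{d\tau}\bigg|_{\tau=0}\int\tr\Phi\big(q_{\beta B+\tau d\phi}^2\big)\,dx\,d\xi .
\]
The momentum integral can be done exactly. The two branches of (\ref{eig}) fill the two halves of a plane, so that for any vector $b$
\[
\int\tr\Phi(q_b^2)\,d\xi=8\pi\int_{\mathbb R^2}(\eta_1+|b|)^2\,\Phi(|\eta|^2)\,d^2\eta=\mathrm{const}-8\pi^2f_1|b|^2 .
\]
Here we used $\int_0^\infty\Phi\,du=-f_1$. Thus $c_1=-(f_1\beta/4\pi^2)\int B\cdot d\phi\;\vol$, and an integration by parts gives (\ref{c1}) for such $f$.

For general $f$, take a smooth $\chi$ supported in $[0,1]$ and equal to one on $[0,1/4]$. Split $f$ into $f(u)\chi(u/\epsilon^2)$ and the rest. The rest vanishes near zero, so it contributes the first term of (\ref{c1}) up to $O(\epsilon^2)$. For the first piece, fix $\beta>0$ and apply (\ref{low}) with the cutoff $\epsilon M=\epsilon k/\beta$. As $k\to\infty$, this shows that its contribution to $c_1$ is the second term of (\ref{c1}) up to $O(\epsilon)$. Letting $\epsilon\to0$ proves (\ref{c1}) for $\beta>0$, and by continuity for $\beta=0$.

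Now insert (\ref{c1}) in (\ref{exp}) and compare with (\ref{fixed}). We find that $M^2c_2(k/M)+Mc_3(k/M)$ stays bounded as $M\to\infty$, for every fixed $k$. Therefore $c_2(0)=0$ and $kc_2'(0)+c_3(0)=0$ for all $k\geq1$. It follows that $c_2=O(\beta^2)$ and $c_3=O(\beta)$. So for $M\ge\epsilon k$, formula (\ref{T2}) holds with a remainder $O_\epsilon(k^2)$.

For $M\le\epsilon k$, the first term of (\ref{T2}) is $O(\epsilon^2k^3)$. By (\ref{low}), the remainder in this range is at most $C\epsilon k^3+o(k^3)$. Since $\epsilon$ is arbitrary, the theorem holds for $f$ supported in $[0,1]$.

Finally, a dyadic partition writes any admissible regulator as
\[
f(u)=\sum_{j\ge0}4^{-j\alpha}F_j(4^{-j}u),
\]
where the $F_j$ are supported in $[0,1]$ and have derivatives bounded uniformly in $j$. The remainder in (\ref{T2}) for $(f,M)$ is the sum of the remainders for $(F_j,2^jM)$ with weights $4^{-j\alpha}$; the traces converge because $\alpha>2$. Each of these remainders is $o(k^3)$ uniformly in $M$. The estimates above with $\epsilon=1$ also bound them by $Ck^3$ uniformly in $j$. Dominated convergence completes the proof. $\square$

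\pt{11) (Checks and examples)} The coefficient of $\tilde N$ was obtained above from the low modes alone. For $M\to\infty$ it must agree with the fourth heat coefficient. Equation (23) of \cite{EMMV}, which computes $-2\mathcal A_f$ with $f_1=f(0)=1$, contains the term
\[
-\frac2{3\pi^2}\Big(B^\mu B^\nu+\frac12g^{\mu\nu}B^2\Big)\nabla_\mu B_\nu=-2\cdot\frac{\dv(|B|^2B)}{6\pi^2},
\]
in agreement with (\ref{T2}).

Theorem 1 contains more than the anomaly. On a flat torus of period $2\pi$, take $B=(\cos x_3,\sin x_3,0,0)$. Then $N=\tilde N=0$. However, $\kappa$ is the product of two orthogonal components of $\omega$, and (\ref{rho}) gives $\rho_+=\rho_-=1/6\pi^3$. Near-zero modes of both chiralities fill the torus although the Nieh--Yan form vanishes.

The condition $M\ge k^{-m}$ cannot be relaxed to $M\ge e^{-Ck}$ with arbitrary $C$. On the round $S^4$, take $B=d\sigma$ with $\sigma$ nonconstant. The chiral part of $D_k$ is $e^{-k\sigma}D_0e^{k\sigma}$, and $D_0$ is invertible. Hence
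\[
|\lambda|\ge c\,e^{-k(\max\sigma-\min\sigma)}
\]
for all eigenvalues, with $c>0$. On the other hand $\tilde N\not\equiv0$, because $\int\sigma\tilde N=-4k^3\int|d\sigma|^4\vol$. In this example there are of order $k^3$ near-zero modes, and none of them is an exact zero mode.

\pt{12) (The objections)} It has been objected that the Nieh--Yan term has no preferred normalization \cite{KM}, and that it neither enters the index nor survives the addition of local counterterms \cite{EMMV}.

\medskip
\noindent{\bf Response:} The coefficient $f_1M^2$ of $N$ does depend on the regulator. Both terms of (\ref{T2}) are chiral variations of local functionals, namely $\int|B|^2$ and $\int|B|^4$, so both can be moved out of the Ward identity by redefining the current. Both integrate to zero over $X$, and the index is unchanged. We do not contest any of this.

Theorem 1, however, concerns the eigenspinors of $D_k$. It involves no ultraviolet regulator, and a counterterm built from the background fields does not change it. Torsion creates near-zero modes in pairs of opposite chirality, and it displaces the two members of the pairs from each other. The net chirality that this leaves in a region is the flux (\ref{flux}). This gives the Nieh--Yan form a normalization, in which the constant length $l$ of Ref.~\cite{CZ} is replaced by $l(x)=1/(k|B(x)|)$.

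\bigskip
The results may be collected as follows.

\pt{\bf A} In strong torsion the near-zero modes of chirality $\pm$ have the density $k^3\rho_\pm$ of (\ref{rho}). This holds for every smooth axial field on every closed spin four-manifold.

\pt{\bf B} The difference of the two densities is $\tilde N/24\pi^2$, where $\tilde N$ is the Nieh--Yan form of the dimensionless vielbein $k|B|e^a$.

\pt{\bf C} Up to $o(k^3)$, the regularized anomaly is the sum of two Nieh--Yan terms, for all cutoffs above any fixed power of $1/k$. One is the term of Chand\'{\i}a and Zanelli, whose coefficient depends on the regulator. The other is independent of the regulator once $f(0)=1$, and is carried by the near-zero modes.

\pt{\bf D} These statements are Euclidean, concern a classical background, and hold to leading order in $k$. The Pontryagin density and the term $dB\wedge dB$ lie within the remainder. We have not obtained a rate for the $o(k^3)$ term.

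\end{document}
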